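\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title{On triple ramification in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

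\begin{document}

\begin{abstract}
We prove that every smooth projective curve of genus $g$ over an algebraically closed field of characteristic two has a morphism to the projective line of degree at most $5g+13$ all of whose ramification points have index $3$. This is the characteristic two counterpart of Fulton's theorem on simple covers. We also determine the least degree of a tame morphism from a general curve of genus $g\geq 3$ to the line. It is $2g+1$ if $g$ is even and $2g+2$ if $g$ is odd.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field. If the characteristic is not $2$, then by a theorem of Fulton \cite[Section~8]{Ful} there is a morphism $C\to\bP^1$ of degree $g+1$ all of whose ramification points have index $2$. In characteristic $2$ such a point is wild, and the smallest index which a tame ramification point can have is $3$. The substitute for a simple cover is therefore a cover with only triple ramification.

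The problem of deciding which curves admit such a cover was taken up by Schr\"oer \cite{Sch}, following work of Fried, Klassen and Kopeliovich \cite{FKK} on complex curves of genus one. He showed that these curves form a subset of dimension at least $\max(2g-3,g)$ of the moduli space $M_g$. At that time it was not known whether every curve in characteristic $2$ has any tame morphism to $\bP^1$. This was later proved by Sugiyama and Yasuda \cite{SY}, and over finite ground fields by Kedlaya, Litt and Witaszek \cite{KLW}. The morphisms of \cite{SY} may have large ramification indices, and the bound obtained there for their degree is quadratic in $g$.

In this article we solve the problem of triple ramification in characteristic $2$. Our main result, Theorem~\ref{thm:main}, says that every curve has such a cover, of degree linear in $g$. For a general curve we find exactly which degrees occur, and the answer differs from the one over the complex numbers.

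\subsection{Setup}\label{sec:setup}
Throughout, $k$ is an algebraically closed field of characteristic $2$. Unless stated otherwise, curves are smooth, projective and connected over $k$. A \emph{cover} is a finite morphism $f\colon C\to\bP^1$. It is \emph{tame} if all of its ramification indices are odd, and it has \emph{only triple ramification} if all of them lie in $\{1,3\}$. In the latter case the degree $d$ of $f$, the genus $g$ of $C$ and the number $n$ of ramification points are related by the Riemann--Hurwitz formula
\begin{equation}\label{eq:RH}
n=d+g-1.
\end{equation}

\subsection{Main result}

\begin{thm}\label{thm:main}
Every curve of genus $g$ over $k$ has a cover with only triple ramification of degree at most $5g+13$.
\end{thm}

The proof occupies Sections~\ref{sec:local} and~\ref{sec:proof}, and goes as follows. Let $X$ be the curve whose function field consists of the fourth powers in $k(C)$. A single tame function, provided by \cite{SY}, gives a rank two bundle $E$ on $X$ with a distinguished line in each fiber. If the elementary modification of $E$ along these lines at finitely many \emph{distinct} points is projectively trivial, then $C$ has a cover with only triple ramification. It is easy to make $E$ projectively trivial by modifying it along other lines. The key observation is that, up to a twist, a modification along any other line is a limit of three distinguished modifications. A count of dimensions then shows that all these limits can be deformed simultaneously while the modified bundle stays projectively trivial.

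\subsection{General curves}
A property holds for a \emph{general} curve of genus $g$ if it holds on a dense open subset of $M_g$.

\begin{thm}\label{thm:general}
Let $g\geq 3$ and $d\geq 1$. A general curve of genus $g$ over $k$ has a cover of degree $d$ with only triple ramification if and only if
\[
d\geq 2g+1\quad\text{and}\quad d\equiv g+1 \pmod 2.
\]
\end{thm}

\begin{cor}\label{cor:tame}
The least degree of a tame cover on a general curve of genus $g\geq3$ over $k$ is $2g+1$ if $g$ is even, and $2g+2$ if $g$ is odd.
\end{cor}

Both statements are proven in Section~\ref{sec:general}. They show that the order of growth in Theorem~\ref{thm:main} is optimal, even among all tame covers. We do not determine the optimal bound valid for all curves.

Over the complex numbers, Magaard and V\"olklein \cite{MV} showed that all degrees $d\geq2g+1$ occur for a general curve of genus $g\geq 3$. The covers of degree $2g+1$ were counted by Farkas, Moschetti, Naranjo and Pirola \cite{FMNP}. Our proof of existence in Theorem~\ref{thm:general} uses the same degeneration as \cite{FMNP}, to a rational curve with elliptic tails. The congruence on $d$ is special to characteristic $2$. It holds on every ordinary curve; see Proposition~\ref{prop:parity}.

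\subsection*{Outline}
Section~\ref{sec:prelim} collects the results on tame covers that we quote, and translates triple ramification into the language of bundles. Section~\ref{sec:local} contains the local deformation, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. The parity obstruction is established in Section~\ref{sec:parity}. In Section~\ref{sec:low} we construct explicit covers of genus $0$ and $1$, and in Section~\ref{sec:general} we glue them.

\section{Setup and preliminaries}\label{sec:prelim}

\subsection{More notation}
Let $C$ be a curve of genus $g$ with function field $K$. Let $X$ be the curve with function field $K^4=\{h^4\colon h\in K\}$, and let $\phi\colon C\to X$ be the morphism given by $K^4\subseteq K$. Then $X$ has genus $g$, and $\phi$ is a homeomorphism of degree $4$, by means of which we identify the points of the two curves. We write $\ord_P$ for the order of vanishing \emph{on $C$}, so that a local parameter of $X$ at $P$ has order $4$. For a sheaf $E$ on $X$ and a divisor $B$ we put $E(B)=E\otimes\cO_X(B)$.

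\subsection{Review of tame covers}
We quote three results.

\begin{thm}[\cite{SY}]\label{thm:SY}
Every curve over $k$ has a tame cover.
\end{thm}

The second one expresses the invariance of the tame fundamental group under extensions of algebraically closed fields; see \cite[Expos\'e~XIII]{SGA1}.

\begin{thm}\label{thm:rigid}
Let $\Omega\subseteq\Omega'$ be algebraically closed fields. A tame cover of $\bP^1_{\Omega'}$ whose branch points lie in $\bP^1(\Omega)$ is the base change of a cover of $\bP^1_\Omega$.
\end{thm}

In particular, a tame cover with $r$ branch points can be defined, up to an automorphism of $\bP^1$, over an algebraically closed field of transcendence degree at most $\max(r-3,0)$ over $\bF_2$.

For the third result, let $B_0$ be a stable $r$-pointed curve of genus $0$. Recall from \cite{HM} that a finite morphism $f_0\colon C_0\to B_0$ from a connected nodal curve is an \emph{admissible cover} if it is \'etale away from the nodes and the marked points of $B_0$, the nodes of $C_0$ are precisely the preimages of the nodes of $B_0$, and the two branches at any node of $C_0$ map to the two branches below with the same ramification index. Let $R_0=k[[t_1,\dots,t_{r-3}]]$ be the completed local ring of $\overline M_{0,r}$ at $B_0$, where $t_1,\dots,t_\nu$ are the smoothing parameters of the nodes. The following is a special case of the deformation theorem for tame admissible covers \cite{Wew}.

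\begin{thm}\label{thm:adm}
Suppose that all ramification indices of $f_0$, including those at the nodes, lie in $\{1,3\}$. Put $R=R_0[t_1^{1/3},\dots,t_\nu^{1/3}]$. Then $f_0$ extends to an admissible cover $\cC$ of the universal curve over $R$, with the same ramification indices along the marked sections. At a node of index $e$ over the $i$-th node of $B_0$, the curve $\cC$ has the local equation $xy=t_i^{1/e}$.
\end{thm}

\subsection{Frames}

\begin{Def}\label{def:frame}
A \emph{frame} on $C$ is a pair $(L,E)$, where $L$ is a line bundle on $C$ and $E\subseteq\phi_*L$ is a coherent $\cO_X$-submodule of rank two, such that for each $P\in C$ the stalk $E_P$ contains sections of $L$ of order $0$ and of order $1$ at $P$.
\end{Def}

Frames are a linear form of the pseudotame functions of \cite{SY}. The interpretation of those functions by means of rank two bundles on $X$ is due to Hoshi \cite{Hos}. We prove the few facts that we need.

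Let $e_0,e_1\in E_P$ have orders $0$ and $1$. For $\alpha,\beta\in K^4$ we have
\begin{equation}\label{eq:ord}
\ord_P(\alpha e_0+\beta e_1)=\min(\ord_P\alpha,\ \ord_P\beta+1),
\end{equation}
since the two terms are distinct modulo $4$. Hence $e_0,e_1$ is a basis of $E_P$. If $N$ is a line bundle on $X$, then $(L\otimes\phi^*N,E\otimes N)$ is again a frame, which we call a \emph{twist} of $(L,E)$.

\begin{lm}\label{lm:exist}
Every curve has a frame.
\end{lm}

\begin{proof}
Let $h\in K$ define a tame cover, and let $V=K^4+K^4h\subseteq K$. For $P\in C$, put $h_P=h$ if $P$ is a pole of $h$, and $h_P=h-h(P)$ otherwise. Then $h_P\in V$, and $\ord_P h_P$ is odd. Let $\Delta$ be the sum of the finitely many points with $\ord_Ph_P\equiv3\pmod4$. Multiplying $1$ and $h_P$ by fourth powers, we find in $V$ elements of orders $-1,0$ at $P$ if $P\in\Delta$, and of orders $0,1$ otherwise. So $L=\cO_C(\Delta)$ and $E=V\cap\phi_*L$ form a frame.
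\end{proof}

\begin{lm}\label{lm:slope}
Let $(L,E)$ be a frame. Then $\deg L=2\deg E-g+1$, and every line bundle $A\subseteq E$ satisfies
\[
\deg A\leq\frac{\deg E}{2}-\frac{g-1}{4}.
\]
In particular, $E$ is semistable if $g\geq1$.
\end{lm}

\begin{proof}
Let $J^1(L)$ be the bundle of first order jets of $L$. It is an extension of $L$ by $L\otimes\omega_C$, and its fiber at $P$ is $L/L(-2P)$. Taking the jet of a section is $\cO_X$-linear, as fourth powers have differential zero. We obtain a map $\phi^*E\to J^1(L)$, which is bijective on all fibers by the definition of a frame. Thus $4\deg E=2\deg L+2g-2$. A line bundle $A\subseteq E$ gives a non-zero map $\phi^*A\to L$, so $4\deg A\leq\deg L$.
\end{proof}

\subsection{Frames and triple ramification}
For a frame $(L,E)$ and a finite set $D\subseteq C$, let $E_D\subseteq E$ be the subsheaf of those sections which vanish on $D$ as sections of $L$. Its stalk at $P\in D$ has the basis $ue_0,e_1$, where $u$ is a local parameter of $X$ at $P$. In particular, $E_D$ has colength $\#D$ in $E$.

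\begin{prop}\label{prop:dict}\leavevmode
\begin{enumerate}
\item Let $(L,E)$ be a frame, and suppose that $E_D$ is a trivial bundle, with basis $s,s'$. Then $f=s/s'\in K$ is a cover with only triple ramification, and $D$ is its set of ramification points.
\item Every cover with only triple ramification arises in this way.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $P\in C$. The space $ks+ks'$ maps isomorphically onto $(E_D)_P/u(E_D)_P$. If $P\notin D$, it therefore contains elements congruent to $e_0$ and $e_1$ modulo sections of order at least $4$. These have orders $0$ and $1$. If $P\in D$, it contains elements congruent to $e_1$ and $ue_0$ modulo sections of order at least $5$. These have orders $1$ and $4$. The ramification index of $f$ at $P$ is the difference of the two orders.

(ii) Let $f$ have only triple ramification, along $D$. Put $L=f^*\cO(1)\otimes\cO_C(D)$, and regard the pullbacks $s,s'$ of the homogeneous coordinates as sections of $L$. The non-zero elements of $ks+ks'$ have orders $1,4$ at the points of $D$ and orders $0,1$ elsewhere. Hence $L$ and $E=(K^4s+K^4s')\cap\phi_*L$ form a frame. The argument for \eqref{eq:ord} shows that $s,s'$ is a basis of every stalk of $E_D$.
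\end{proof}

\section{Splitting a modification into three}\label{sec:local}

Fix a frame $(L,E)$. The subsheaves of colength one of $E$ with quotient supported at a given point $P$ form a projective line, and $E_{\{P\}}$ is one point of it. The next proposition deals with all the others.

\begin{prop}\label{prop:local}
Let $E'\subseteq E$ be a subsheaf of colength one with quotient supported at $P$, and suppose that $E'\neq E_{\{P\}}$. Then there are a smooth connected threefold $T$, a point $o\in T$, a regular function $\delta$ on $T$ vanishing at $o$, and a flat family $(\cF_\tau)_{\tau\in T}$ of subsheaves of colength three of $E$, with the following properties.
\begin{enumerate}
\item If $\delta(\tau)\neq0$, then $\cF_\tau=E_D$ for a set $D$ of three points.
\item If $\delta(\tau)=0$, then $\cF_\tau=E^\tau(-Q_\tau)$, where $E^\tau\subseteq E$ has colength one with quotient supported at a point $Q_\tau$. The map $\tau\mapsto E^\tau$ has finite fibers, and $E^o=E'$.
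\end{enumerate}
\end{prop}

\begin{proof}
As $E'\neq E_{\{P\}}$, the stalk $E'_P$ contains a section $e_0$ of order $0$. Choose $e_1\in E_P$ of order $1$, and put $w=e_1/e_0\in K$ and $u=w^4$. Then $E'_P$ has the basis $e_0,ue_1$. Let $U$ be an open neighborhood of $P$ on which $e_0,e_1$ is a basis of $E$, the section $e_0$ generates $L$, the differential $dw$ has no zeros, and $w$ vanishes only at $P$.

We view $U$ as an open subset of $X$. Let $(a,c,\delta)$ be coordinates on $\bA^3$. On the open subset of $U\times\bA^3$ where $1+c^4u\neq0$, put
\[
\eps_0=e_0+ce_1,\qquad \eps_1=e_1+a\eps_0,\qquad v=\frac{u}{1+c^4u}+a^4.
\]
Then $\eps_0,\eps_1$ is a basis of $E$. For fixed values of the parameters, $\eps_0$ generates $L$, and the function
\[
z=\frac{\eps_1}{\eps_0}=\frac{w}{1+cw}+a
\]
satisfies $z^4=v$. Moreover, $dz=(1+cw)^{-2}dw$ has no zeros. Consider the sections
\begin{equation}\label{eq:sigma}
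\sigma_1=v\,\eps_0+\delta\,\eps_1,\qquad \sigma_2=\delta^3\eps_0+v^2\eps_1
\end{equation}
of $E$, and let $\cQ$ be the quotient of $E$ by their span. Their determinant is
\[
v^3+\delta^4=(z^3+\delta)^4.
\]
It is non-zero on every fiber over $\bA^3$, so $\cQ$ is flat over $\bA^3$. The zero scheme $Y$ of the determinant is quasi-finite over $\bA^3$, and its fiber over the origin is the divisor $3P$ on $X$.

By \cite[18.12.1]{EGA}, the origin has a connected \'etale neighborhood $(T,o)$ such that $Y_T=Y'\sqcup Y''$, where $Y'$ is finite over $T$ and $Y''$ has empty fiber over $o$. Then $Y'$ is closed in $X\times T$. The summand of $\cQ_T$ supported on $Y'$ is a quotient of the pullback of $E$ to $X\times T$, and it is flat of length three over $T$. We let $\cF$ be the kernel.

Suppose that $\delta(\tau)\neq0$. Then $z^3+\delta$ has only simple zeros on $C$, because $z$ and $dz$ do not vanish at them. So $v^3+\delta^4$ has only simple zeros on $X$, and $Y'_\tau$ is a set $D$ of three points. As sections of $L$,
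\[
\sigma_1=z(z^3+\delta)\,\eps_0\quad\text{and}\quad\sigma_2=(z^9+\delta^3)\,\eps_0,
\]
and both vanish on $D$. Hence $\cF_\tau\subseteq E_D$. Comparing colengths gives (i).

Suppose that $\delta(\tau)=0$. Then $Y'_\tau=3Q_\tau$ for a simple zero $Q_\tau$ of $v$, and the stalk of $\cF_\tau$ at this point has the basis $v\eps_0,v^2\eps_1$. So $\cF_\tau=E^\tau(-Q_\tau)$, where $E^\tau$ has the basis $\eps_0,v\eps_1$ at $Q_\tau$. For $\tau=o$ this is $E'$. The sheaf $E^\tau$ determines the point $Q_\tau$ and the line spanned by $e_0+ce_1$ in the fiber of $E$ at that point. Thus it determines $c$, and then $a$ by the equation $z(Q_\tau)=0$. Since $T\to\bA^3$ has finite fibers, (ii) follows.
\end{proof}

\begin{rem}
In terms of functions, the family \eqref{eq:sigma} is
\[
\sigma_2/\sigma_1=z^5+\delta z^2+\delta^2z^{-1}.
\]
The derivative is $(z^3+\delta)^2z^{-2}$. So a point of index $5$ is replaced by three points of index $3$, and the degree goes up by one.
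\end{rem}

\section{Covers of an arbitrary curve}\label{sec:proof}

Here we prove Theorem~\ref{thm:main}. If $g=0$, an isomorphism with $\bP^1$ has the required property, so we assume $g\geq1$.

\subsection{Choice of a twist}
The proof of the following lemma is a count of line subbundles, of the kind used by Raynaud in \cite{Ray}.

\begin{lm}\label{lm:twist}
There is a frame $(L,E)$ with $\deg E\in\{2g+3,2g+4\}$ such that $H^1(X,E(-P))=0$ for all points $P$, and $H^1(X,E(-2P))=0$ for all but finitely many points $P$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:exist} and twisting, there is a frame $(L,E)$ with $\deg E\in\{2g+3,2g+4\}$. The bundle $F=E^\vee\otimes\omega_X$ is semistable by Lemma~\ref{lm:slope}, and it has degree $e\leq2g-7$. Fix a point $P_0$. By Serre duality and semicontinuity, it suffices to find $N\in\Pic^0(X)$ with $\Hom(N(-Z),F)=0$ whenever $Z$ is a single point or $Z=2P_0$. The twist of $(L,E)$ by $N$ is then as required.

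Suppose that there is a non-zero map $N(-Z)\to F$. Let $A\subseteq F$ be the saturation of its image, and put $a=\deg A$. Then $-\deg Z\leq a\leq e/2$, and $N\cong A(Z-Z')$ for an effective divisor $Z'$ of degree $a+\deg Z$. For either type of $Z$, the pairs $(Z,Z')$ form a family of dimension $a+2$.

The tangent space at $A$ to the Quot scheme of $F$ is $H^0(X,A^{-1}\otimes F/A)$. The line bundle $A^{-1}\otimes F/A$ has degree $e-2a$, which lies between $0$ and $2g-3$. By Clifford's inequality, the line subbundles of degree $a$ form a family of dimension at most $e/2-a+1$. Only finitely many values of $a$ occur. Hence the line bundles $N$ to be avoided form a constructible set of dimension at most
\[
(e/2-a+1)+(a+2)=e/2+3<g.\qedhere
\]
\end{proof}

Fix a frame as in Lemma~\ref{lm:twist} and put $m=\deg E$. Then $E$ is globally generated, and $H^1(X,E)=0$.

\begin{lm}\label{lm:pencil}
There is a subsheaf $E^o\subseteq E$ isomorphic to $\cO_X^{\oplus2}$ such that $E/E^o$ has length one at each of $m$ distinct points $P_1,\dots,P_m$, and $E^o\not\subseteq E_{\{P_i\}}$ for all $i$.
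\end{lm}

\begin{proof}
We take for $E^o$ the span of a general pair $(s,s')$ of global sections. We must check that $s\wedge s'$ has only simple zeros, and that $s,s'$ have no common zero as sections of $L$.

For all $P$ outside a finite set, $H^0(X,E)\to E/E(-2P)$ is surjective. The $2\times2$ matrices over $k[u]/(u^2)$ with determinant zero form a subset of codimension two. So for such $P$, the pairs for which $s\wedge s'$ has a multiple zero at $P$ have codimension two. At the finitely many remaining points, $s\wedge s'$ does not vanish for a general pair, as $E$ is globally generated. Finally, for any $P$ the map $H^0(X,E)\to L/L(-P)$ is surjective, so the pairs with a common zero at $P$ have codimension two as well. Letting $P$ vary proves the lemma.
\end{proof}

\subsection{Simultaneous deformation}\label{sec:simult}
For each $i$, apply Proposition~\ref{prop:local} to the subsheaf of colength one of $E$ which agrees with $E^o$ at $P_i$. In the product of the $m$ resulting threefolds, let $T$ be the open subset where the $m$ quotients have disjoint supports. It is smooth and connected of dimension $3m$, and it comes with a base point $o$ and a morphism
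\[
\delta=(\delta_1,\dots,\delta_m)\colon T\longrightarrow\bA^m.
\]
Intersecting the $m$ subsheaves, we get a flat family of subsheaves $\cF_\tau\subseteq E$ of colength $3m$, hence of degree $-2m$. It has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item If all $\delta_i(\tau)$ are non-zero, then $\cF_\tau=E_D$ with $\#D=3m$.
\item If $\delta(\tau)=0$, then $\cF_\tau=E^\tau(-B_\tau)$, where $E^\tau\subseteq E$ has colength $m$ and the reduced divisor $B_\tau$ of degree $m$ is the support of $E/E^\tau$. The morphism $\tau\mapsto E^\tau$ from $\delta^{-1}(0)$ to the Quot scheme of $E$ has finite fibers, and its value at $o$ is the sheaf $E^o$ of Lemma~\ref{lm:pencil}.
\end{enumerate}
Consider the set
\[
W=\{(\tau,N)\in T\times\Pic^m(X)\colon\ \cF_\tau\otimes N\cong\cO_X^{\oplus2}\}.
\]
It contains the point $w_0=(o,\cO_X(B_o))$.

\begin{lm}\label{lm:lower}
The set $W$ is locally closed, and each of its irreducible components has dimension at least $3m-3g$.
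\end{lm}

\begin{proof}
The bundles $G=\cF_\tau\otimes N$ have rank two and degree zero, so $\chi(G)=2-2g$. Locally on $T\times\Pic^m(X)$, their cohomology is computed by a map of vector bundles $V^0\to V^1$ with $\rk V^1-\rk V^0=2g-2$. The closed set $W'$ where $h^0(G)\geq2$ is the locus where this map has a kernel of dimension at least two. By the codimension bound for determinantal loci, each component of $W'$ has codimension at most $2\cdot2g$, hence dimension at least $3m+g-4g$.

It remains to see that $W$ is open in $W'$. Fix a point $P$. On $W$ the open condition $H^0(X,G(-P))=0$ holds. Conversely, if it holds at a point of $W'$, then $G$ has two sections which are independent in the fiber at $P$. Their wedge product is a non-zero section of a line bundle of degree zero. So it has no zeros, and $G$ is trivial.
\end{proof}

\begin{lm}\label{lm:upper}
The set $W_0=\{(\tau,N)\in W\colon\delta(\tau)=0\}$ has dimension at most $2m-3g$ at $w_0$.
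\end{lm}

\begin{proof}
For $(\tau,N)\in W_0$, the line bundle $M=N(-B_\tau)$ has degree zero, and $E^\tau\otimes M$ is trivial. So $E^\tau\otimes M$ is the subsheaf of $E\otimes M$ generated by a two-dimensional space of global sections. At $w_0$ we have $M=\cO_X$. Hence near $w_0$ we have $H^1(X,E\otimes M)=0$ and $h^0(E\otimes M)=m+2-2g$.

The pairs consisting of such an $M$ and a plane in $H^0(X,E\otimes M)$ form a Grassmann bundle over an open subset of $\Pic^0(X)$. Its dimension is
\[
g+2(m-2g)=2m-3g.
\]
This bounds the dimension of the set of subsheaves $E^\tau$ which occur near $w_0$. By (b), the subsheaf $E^\tau$ determines $\tau$ up to finitely many choices, and $\tau$ determines $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W_1$ be an irreducible component of $W$ through $w_0$. By Lemmas~\ref{lm:lower} and~\ref{lm:upper}, the fiber of $\delta\colon W_1\to\bA^m$ through $w_0$ has codimension at least $m$ at that point. Hence $\delta|_{W_1}$ is dominant, and there is a point $(\tau,N)\in W$ with $\delta_i(\tau)\neq0$ for all $i$. By (a), the bundle $E_D\otimes N$ is trivial for a set $D$ of $3m$ points. Apply Proposition~\ref{prop:dict}(i) to the twist of $(L,E)$ by $N$. We obtain a cover with only triple ramification, and by \eqref{eq:RH} its degree is
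\[
3m+1-g\leq3(2g+4)+1-g=5g+13.\qedhere
\]
\end{proof}

\section{A parity obstruction}\label{sec:parity}

Recall that $C$ is \emph{ordinary} if it has no non-zero regular differential which is exact. A general curve is ordinary; see \cite{Kob}. Over the complex numbers, Serre \cite{Ser} related the ramification of a cover with odd indices to the parity of an associated theta characteristic. The following proposition is in the same spirit, but we prove it directly.

\begin{prop}\label{prop:parity}
If $C$ is ordinary and $f\colon C\to\bP^1$ has only triple ramification, then the number of ramification points of $f$ is even. Equivalently, $\deg f\equiv g+1\pmod2$.
\end{prop}

\begin{proof}
We may assume that $f$ is unramified over $\infty$. Let $Z$ be the polar divisor of $f$, and $D$ the sum of its $n$ ramification points. Then $\operatorname{div}(df)=2\Theta$ with $\Theta=D-Z$. For $\eta\in H^0(C,\cO_C(\Theta))$, the differential $\eta^2df=d(\eta^2f)$ is regular and exact, so $\eta=0$. As $\deg\Theta=g-1$, the group $H^1(C,\cO_C(\Theta))$ vanishes too. Put
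\[
H=H^0(C,\cO_C(\Theta+D))\subseteq K.
\]
By the two vanishing statements, an element of $H$ is determined by the coefficients of its poles of order two at the points of $D$, and these coefficients can be prescribed arbitrarily. In particular, $\dim H=n$.

For $P\in D$, let $\lambda_P\in k$ be the square root of $f(P)$. Define a bilinear form on $H$ by
\[
\langle c,c'\rangle=\sum_{P\in D}\lambda_P\Res_P(cc'\,df).
\]
It is alternating, since $c^2df$ is exact. So it suffices to show that it is non-degenerate.

Let $c$ lie in the radical. There is an $a\in H$ such that for each $P\in D$ the function $a+\lambda_Pc$ has at most a simple pole at $P$. For $c'\in H$ the differential $ac'\,df$ is regular outside $D$. By the residue theorem and the assumption on $c$,
\[
\sum_{P\in D}\Res_P\bigl((a+\lambda_Pc)\,c'\,df\bigr)=0.
\]
Given $P\in D$, choose $c'$ with a double pole at $P$ and at no other point. Since $df$ has double zeros along $D$, only the term of $P$ can contribute to the sum, and its vanishing says that $a+\lambda_Pc$ is regular at $P$.

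Now consider $\eta=a^2+c^2f$. For $P\in D$ we have
\[
\eta=(a+\lambda_Pc)^2+c^2\bigl(f-f(P)\bigr),
\]
so $\ord_P\eta\geq-4+3=-1$. At the points of $Z$ both $a$ and $c$ vanish, so $\eta$ vanishes there. At all other points $\eta$ is regular. Thus $\eta\in H^0(C,\cO_C(\Theta))=0$. As $f$ is not a square, this forces $c=0$.
\end{proof}

\section{Covers of genus zero and one}\label{sec:low}

\subsection{Genus zero}
Let $x$ be the coordinate on $\bP^1$. For $j\geq0$, let $H_j\subseteq H^0(\bP^1,\cO(4j+1))$ be the span of the $2j+2$ monomials $x^{4i}$ and $x^{4i+1}$ with $0\leq i\leq j$.

\begin{lm}\label{lm:rational}
Let $j\geq2$, and let $D\subseteq\bP^1(k)$ consist of $2j$ points.
\begin{enumerate}
\item Suppose that $f\colon\bP^1\to\bP^1$ has only triple ramification, and that $D$ is its set of ramification points. Then the elements of $H_j$ vanishing on $D$ form a pencil, and this pencil defines $f$. In particular, up to an automorphism of the target, $f$ is defined over any subfield of $k$ over which the points of $D$ are rational.
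\item Suppose that the coordinates of the points of $D$ are algebraically independent over $\bF_2$. Then such an $f$ exists. It has degree $2j+1$, and it has $2j$ distinct branch points.
\end{enumerate}
\end{lm}

\begin{proof}
Here $X\cong\bP^1$. Let $E^{(j)}\subseteq\phi_*\cO(4j+1)$ be the twist by $\cO_X(j)$ of the frame $H^0(\bP^1,\cO(1))\otimes\cO_X\subseteq\phi_*\cO(1)$. It has degree $2j$, and $H^0(X,E^{(j)})=H_j$.

(i) Take a frame $(L,E)$ giving $f$ as in Proposition~\ref{prop:dict}. Then $\deg E=2j$. By Lemma~\ref{lm:slope} we have $L\cong\cO(4j+1)$, and line subbundles of $E$ have degree at most $j$. So $E\otimes\cO_X(-j)$ is trivial, and its space of sections must be all of $H^0(\bP^1,\cO(1))$. Thus $E=E^{(j)}$, and the pencil $H^0(X,E_D)$ is as claimed.

(ii) The $2j$ monomials spanning $H_{j-1}$ are distinct, so the determinant of their values at $2j$ independent variables is a non-zero polynomial over $\bF_2$. Hence no non-zero element of $H_{j-1}$ vanishes on $D$. This means that $E^{(j)}_D\otimes\cO_X(-1)$ has no non-zero sections. As $E^{(j)}_D$ has degree zero, it is trivial, and Proposition~\ref{prop:dict}(i) gives $f$. If $f$ had fewer than $2j$ branch points, then by Theorem~\ref{thm:rigid} the cross-ratios of the points of $D$ would generate a field of transcendence degree less than $2j-3$ over $\bF_2$. This contradicts the assumption on $D$.
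\end{proof}

\subsection{Genus one}

\begin{lm}\label{lm:elliptic}
Let $\kappa\in k^\times$. The equation
\begin{equation}\label{eq:quartic}
\kappa\xi^4+t\xi^3+t^2+t+\kappa=0
\end{equation}
defines the function field of a curve of genus one with $j$-invariant $\kappa^{-2}$. The function $t$ is a cover of degree $4$ with four branch points, and the ramification indices over each of them are $3$ and $1$.
\end{lm}

\begin{proof}
The derivative of \eqref{eq:quartic} with respect to $\xi$ is $t\xi^2$. So ramification can only occur over $t=0$, over $t=\infty$, and over the two distinct non-zero roots of $t^2+t+\kappa$. We read off the ramification from Newton polygons, normalizing valuations on $k(t)$ to have value group $\mathbb Z$.
\begin{itemize}
\item At a root of $t^2+t+\kappa$, the four solutions $\xi$ have valuations $\frac13,\frac13,\frac13,0$.
\item At $t=\infty$, they have valuations $-\frac13,-\frac13,-\frac13,-1$.
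\item At $t=0$, the substitution $\xi=1+\zeta$ gives $\kappa\zeta^4+t(\zeta^3+\zeta^2+\zeta)+t^2=0$. The solutions $\zeta$ have valuations $\frac13,\frac13,\frac13,1$.
\end{itemize}
In each case the quartic is locally the product of a linear factor and a totally ramified cubic factor. If it were reducible over $k(t)$, it would therefore have a root in $k[t]$. By the behavior at $\infty$, this root would be $\xi=t/\kappa+b$ with $b\in k$. But then $\kappa\xi^4+t\xi^3=\kappa b\xi^3$ is zero or of degree three in $t$, contradicting \eqref{eq:quartic}. So the quartic is irreducible, and the genus is one by \eqref{eq:RH}.

To compute the $j$-invariant, write \eqref{eq:quartic} as $t^2+(1+\xi^3)t=\kappa(1+\xi)^4$. Put $y=t/(1+\xi^3)$, and let $\mu^2=\kappa$. Then
\[
y^2+y=\left(\frac{\mu(1+\xi)}{1+\xi+\xi^2}\right)^2.
\]
Let $\omega$ be a primitive cube root of unity, and put $x=\mu\omega^2(\xi+\omega^2)/(\xi+\omega)$. The expression in brackets equals $x+\kappa/x+\mu$. After adding a rational function of $x$ to $y$, the equation becomes $y^2+y=x+\kappa/x$. With $y'=xy$ this is the Weierstrass equation $y'^2+xy'=x^3+\kappa x$, whose $j$-invariant is $\kappa^{-2}$.
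\end{proof}

\section{Covers of a general curve}\label{sec:general}

In this section we prove Theorem~\ref{thm:general} and Corollary~\ref{cor:tame}. Let $g\geq3$. The curves having a tame cover of degree $d$ form a constructible subset of $M_g$ defined over $\bF_2$, and the same holds for covers with only triple ramification. The question is whether these subsets contain the generic point. We may therefore enlarge $k$, and we assume that it has infinite transcendence degree over $\bF_2$.

\subsection{Necessary conditions}\label{sec:necessary}
Let $f$ be a tame cover of degree $d$ on the geometric generic curve, with $r$ branch points. By Theorem~\ref{thm:rigid} we have $r-3\geq3g-3$. The ramification indices $e_P$ are odd, so
\[
2d+2g-2=\sum_P(e_P-1)\geq2r\geq6g.
\]
Hence $d\geq2g+1$, and if equality holds, then $f$ has only triple ramification. The generic curve is ordinary, so Proposition~\ref{prop:parity} now gives the necessity of both conditions in Theorem~\ref{thm:general}. It also excludes tame covers of degree $2g+1$ when $g$ is odd. Corollary~\ref{cor:tame} will thus follow once we have shown that the conditions in Theorem~\ref{thm:general} are sufficient.

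\subsection{An admissible cover}
Let $d$ satisfy these conditions. Then $\rho=d-g-1$ is even, and $\rho\geq g$. In particular, $\rho\geq4$.

By Lemma~\ref{lm:rational}(ii), there is a cover $S\to B$ of degree $\rho+1$ between projective lines, with only triple ramification, whose $\rho$ ramification points $s_1,\dots,s_\rho$ have distinct images $b_1,\dots,b_\rho$. For $1\leq i\leq g$, let $C_i\to B_i$ be a cover as in Lemma~\ref{lm:elliptic}, with $\kappa$ transcendental over $\bF_2$. Choose one of its four branch points, and write the fiber over it as $3p_i+q_i$.

Attach $B_i$ to $B$ by identifying the chosen branch point with $b_i$. Mark the points $b_{g+1},\dots,b_\rho$ and the three remaining branch points on each $B_i$. The result is a stable curve $B_0$ of genus zero with $g$ nodes and with
\[
r=(\rho-g)+3g=d+g-1
\]
marked points.

Over $B$ we place $S$ together with $g$ copies $\Lambda_1,\dots,\Lambda_g$ of $B$. Over $B_i$ we place $C_i$ together with $d-4$ copies of $B_i$. Each of these covers has degree $d$. Above the node $b_i$, glue $p_i$ to $s_i$, and glue $q_i$ to the point of $\Lambda_i$. Then $d-4$ unramified points remain on either side, and we glue them in pairs. This gives an admissible cover $f_0\colon C_0\to B_0$ of degree $d$ with all indices in $\{1,3\}$. The dual graph of $C_0$ is a tree. Contracting rational tails yields the stable model $C_0^{\rm st}$, which is the line $S$ with the curves $C_1,\dots,C_g$ attached at $s_1,\dots,s_g$. It has genus $g$.

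\subsection{Smoothing}
Let $R$ and $\cC$ be given by Theorem~\ref{thm:adm}. The ring $R$ is a local domain of dimension $r-3$. The geometric generic fiber of $\cC$ is a smooth curve of genus $g$ with a cover of degree $d$ having only triple ramification. Passing to stable models defines a morphism
\[
\psi\colon\Spec R\longrightarrow\overline M_g
\]
to the coarse moduli space of stable curves over $k$.

\begin{lm}\label{lm:fiber}
The fiber of $\psi$ over $[C_0^{\rm st}]$ has dimension at most $\rho-g$.
\end{lm}

\begin{proof}
Let $y$ be a point of this fiber. The stable model of $\cC$ has the local equations $x_1x_2=t_i^{1/3}$ at the $g$ nodes of $C_0^{\rm st}$. Its geometric fiber at $y$ again has $g$ nodes, so $t_1,\dots,t_g$ vanish at $y$. The admissible cover at $y$ thus has the same combinatorial type as $f_0$. Denote by $S_y\to B_y$ and $C_{i,y}\to B_{i,y}$ its parts corresponding to $S\to B$ and $C_i\to B_i$.

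The $j$-invariant of $C_{i,y}$ is that of one of the curves $C_1,\dots,C_g$. So it lies in $k$, and it is transcendental over $\bF_2$. By Theorem~\ref{thm:rigid} it is algebraic over $\bF_2(\lambda_i)$, where $\lambda_i$ is the cross-ratio of the four special points of $B_{i,y}$. Hence $\lambda_i$ is algebraic over the field generated by this $j$-invariant, and so $\lambda_i\in k$.

The line $S_y$ with its $g$ points of attachment to the curves $C_{i,y}$ is defined over $k$. Choose a coordinate on $S_y$ in which these points are $k$-rational. The other $\rho-g$ ramification points of $S_y\to B_y$ generate an extension $k'/k$ of transcendence degree at most $\rho-g$. By Lemma~\ref{lm:rational}(i), the line $B_y$ with its $\rho$ special points is defined over $k'$.

Consequently, the image of $y$ in $\overline M_{0,r}$ lies on a closed subvariety of dimension at most $\rho-g$. As $R$ is finite over a completed local ring of $\overline M_{0,r}$, the closure of $y$ in $\Spec R$ has dimension at most $\rho-g$.
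\end{proof}

Let $A$ be the local ring of $\overline M_g$ at $[C_0^{\rm st}]$, and let $\mathfrak p$ be the kernel of $A\to R$. The dimension inequality for local homomorphisms of noetherian rings and Lemma~\ref{lm:fiber} give
\[
\dim A/\mathfrak p\geq(r-3)-(\rho-g)=3g-3.
\]
Since $\overline M_g$ is integral of dimension $3g-3$, we get $\mathfrak p=0$. So $\psi$ sends the generic point of $\Spec R$ to the generic point of $M_g$, and the geometric generic curve has a cover of degree $d$ with only triple ramification. This completes the proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:tame}.\qed

\end{document}
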